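# The Green function for the mixed problem for the Stokes system and its critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the Green function for the mixed problem for the Stokes system in $C^1$ domains of dimension $n\le 34$, with no regularity hypothesis on the Dirichlet set. The estimates fail in smooth domains when $n\ge35$ and in Lipschitz domains when $n\ge 3$, even for Ahlfors–David regular Dirichlet sets.

## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, let $D\subset\partial\Omega$ be closed, and put $N=\partial\Omega\setminus D$. Write $e(u)$ for the symmetric gradient and $\sigma(u,p)=2e(u)-pI$ for the stress. We study the problem
$$
\begin{cases}-\operatorname{div}\sigma(u,p)=f,\quad -\operatorname{div}u=g&\text{in }\Omega,\\ \sigma(u,p)\nu=f_N&\text{on }N,\\ u=0&\text{on }D.\end{cases}\tag{1.1}
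$$
This is the usual Stokes system, with a multiple of $\nabla g$ absorbed into the force.

Ott, Kim and Brown [14] estimated the Green function of (1.1) when $n=2$ and $D$ is Ahlfors–David regular. They note that their methods do not reach three dimensions. Our aim is to decide in which dimensions such estimates hold, and whether the regularity of $D$ is needed.

Choi and Yang [4] extended the planar theorem to measurable coefficients and Reifenberg flat domains, again for $D$ thick at every scale. In higher dimensions, Green functions for the pure Dirichlet and Neumann problems are treated in [2, 3, 12]. For mixed conditions, Maz'ya and Rossmann [11] treat three-dimensional polyhedral cones, and Brown, Mitrea, Mitrea and Wright [1] solve the $L^2$ problem in a special class of Lipschitz domains. Taylor, Kim and Brown [15] list the mixed problem for systems in dimensions $n\ge3$ as open. Recently Khandelwal and Li [8] asked whether a boundary Hölder estimate holds for the mixed Lamé problem in three-dimensional Lipschitz domains.

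Our positive result rests on the method of weighted positivity, in which one tests the equation with the solution multiplied by the fundamental matrix. The method is due to Maz'ya. See [9], which includes his work with Luo on the Dirichlet problem for the Lamé system. The passage from local estimates to Green functions by duality follows Hofmann and Kim [7]. Counterexamples that depend on the dimension were found for higher order equations by Maz'ya and Nazarov [10]. Ours use a small Dirichlet patch that increases the velocity at a nearby point.

The *Green function* is the pair $(G,\Pi)$ that represents the weak solution as in (1.6) below. It is constructed in section 3. Let $d=\operatorname{diam}\Omega$, and put $\Phi(r)=r^{2-n}$ if $n\ge3$ and $\Phi(r)=1+\log(d/r)$ if $n=2$. Condition (2.1) says only that $D$ and $N$ each contain a surface ball.

**Theorem 1.2.** *Let $2\le n\le34$. There is $\delta=\delta(n)>0$ with the following property. Let $\Omega$ have Lipschitz constant at most $\delta$ (for instance, let $\Omega$ be $C^1$), and let $D$ be any closed set satisfying (2.1). Then for $x\neq y$ in $\Omega$ and $0<r\le d$,*
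$$|G(x,y)|\le C\,\Phi(|x-y|),\tag{1.3}$$
$$\int_{\Omega\setminus B_r(x)}|\nabla_yG(x,y)|^2+|\Pi(x,y)|^2\,dy\le C\,\Phi(r),\tag{1.4}$$
$$G(x,y)=G(y,x)^T.\tag{1.5}$$
*If $f\in L^{t}(\Omega)$, $g\in L^{2t}(\Omega)$ for some $t>n/2$, and $f_N\in L^{t_1}(N)$ for some $t_1>n-1$, then*
$$u(x)=\int_\Omega G(x,y)f(y)+\Pi(x,y)g(y)\,dy+\int_NG(x,y)f_N(y)\,d\mathcal H^{n-1}(y).\tag{1.6}$$
*If $n\ge3$, then also*
$$\|\nabla G(x,\cdot)\|_{L^{n/(n-1),\infty}(\Omega)}+\|\Pi(x,\cdot)\|_{L^{n/(n-1),\infty}(\Omega)}\le C.\tag{1.7}$$
*These constants depend on $D$ only through the radius in (2.1).*

*If $n\ge3$ and $D$ satisfies the Ahlfors–David condition (2.2), there are $q>2$, $\gamma>0$ and $C$, depending also on the constant in (2.2), such that $\nabla G(x,\cdot),\Pi(x,\cdot)\in L^q(\Omega\setminus B_r(x))$ and*
$$|G(x,y)-G(x,z)|\le C\frac{|y-z|^\gamma}{|x-y|^{n-2+\gamma}},\qquad |x-y|>2|y-z|.\tag{1.8}$$

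Neither the bound on the dimension nor the bound on the Lipschitz constant can be removed.

**Theorem 1.9.** *In each of the following cases there are $\Omega$ and $D$ satisfying (2.1) such that $\sup_x\|G(x,\cdot)\|_{L^1(\Omega)}=\infty$. In particular, (1.3) fails.*

*(a) $n\ge35$, $\Omega$ is smooth, and $D$ satisfies (2.2).*

*(b) $n\ge3$, $\Omega$ is Lipschitz, and $D$ satisfies (2.2).*

*(c) $n=2$, $\Omega$ is Lipschitz, and $D$ is closed.*

Together with [14], these theorems determine the dimensions in which (1.3) always holds:

| | $D$ Ahlfors–David regular | $D$ closed |
|---|---|---|
| $\Omega$ smooth or $C^1$ | $n\le34$ | $n\le34$ |
| $\Omega$ Lipschitz | $n=2$ | none |

Section 2 fixes notation, and section 3 treats weak solutions and the traction problem. Section 4 proves the main local estimate, using an inequality from Appendix A. Sections 5 and 6 prove the two theorems.

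## 2 Notations and definitions

### 2.1 Domains

Throughout, $m=n-1$, $x=(x',x_n)$, $\omega=x/|x|$ and $B_r=B_r(0)$. A *graph domain with constant $M$* is a set $K=\{x_n>\varphi(x')\}$ with $\varphi(0)=0$ and $|\nabla\varphi|\le M$. The half-space is denoted by $H$. We *flatten* $K$ by pulling functions back to $H$ under $x\mapsto(x',x_n+\varphi(x'))$.

A bounded connected open set $\Omega$ has *Lipschitz constant $M$* if, for some $R_0>0$ and every $x\in\partial\Omega$, it agrees in $B_{R_0}(x)$ with a rigid image of such a $K$ centered at $x$. We use two conditions on $D$:
$$\text{each of $D$ and $N$ contains a set }\partial\Omega\cap B_{r_0}(z)\text{ with } z\in\partial\Omega;\tag{2.1}$$
$$\mathcal H^{n-1}(D\cap B_r(x))\ge c_Dr^{n-1},\qquad x\in D,\ 0<r<R_0.\tag{2.2}$$

### 2.2 Function spaces

Let $V_D$ be the closure in $H^1(\Omega)^n$ of the smooth fields vanishing near $D$, and let $X_D=V_D\times L^2$. On a graph domain with $n\ge3$, we take the closure of $C_c^\infty(\overline K\setminus D)^n$ in the norm $\|\nabla u\|_2$, and write $X=X_\emptyset$. For $U=(u,p)$ and $U'=(u',p')$ put
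$$\mathcal B(U,U')=\int2e(u):e(u')-p\operatorname{div}u'-p'\operatorname{div}u .$$
This form is symmetric, and for scalar $\chi$,
$$\mathcal B(U,\chi U')-\mathcal B(\chi U,U')=\int\sigma(U)\nabla\chi\cdot u'-\sigma(U')\nabla\chi\cdot u.\tag{2.3}$$

We call $U$ a *solution in an open set $O\subset\mathbb R^n$* if $\chi U\in X_D$ for all $\chi\in C_c^\infty(O)$, and $\mathcal B(U,U')=0$ for all $U'\in X_D$ with compact support in $O$. It is *traction-free* if $D\cap O=\emptyset$. Set
$$J(x,r)=r^{2-n}\int_{\Omega\cap B_r(x)}|\nabla u|^2+p^2,\qquad [U]_{x,r}^2=J(x,r)+r^{-n}\int_{\Omega\cap B_r(x)}|u|^2 .$$
We omit $x$ when $x=0$. For a constant vector $c$, we write $U-c=(u-c,p)$. We have
$$[U]_{x,r}^2\le C\,\Phi(r)\|U\|_{X_D}^2.\tag{2.4}$$
For $n\ge3$ this is Sobolev's inequality. For $n=2$ it follows by summing Poincaré's inequality over dyadic discs.

### 2.3 The fundamental solution

With $\omega_n=|S^{n-1}|$, the Stokeslet is
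$$S(x)=\frac{I+(n-2)\omega\omega^T}{2(n-2)\omega_n|x|^{n-2}}\quad(n\ge3),\qquad S(x)=\frac{\omega\omega^T-\log|x|\,I}{4\pi}\quad(n=2).$$
The field $Sb$ has pressure $b\cdot\omega/(\omega_n|x|^{n-1})$ and stress $-n(b\cdot\omega)\,\omega\omega^T/(\omega_n|x|^{n-1})$. As is classical, this stress is radial. Hence $Sb$ is traction-free, away from $0$, in every cone $K$. Its flux $\int_{K\cap\partial B_r}\sigma\omega$ equals $-A_Kb$, where
$$A_K=\frac n{\omega_n}\int_{K\cap S^{n-1}}\omega\omega^T\,d\omega .$$

In particular $A_H=I/2$, and for $n\ge3$ the solution in $H$ with traction $\mu$ is $2S*\mu$. Integrating the symbol of $S$ in $\xi_n$ shows that convolution with $2S$ on $\partial H=\mathbb R^m$ is the inverse of the Fourier multiplier
$$\Lambda=\begin{pmatrix}|\xi|I_m+\xi\xi^T/|\xi|&0\\0&2|\xi|\end{pmatrix}.\tag{2.5}$$

## 3 Weak solutions

**Proposition 3.1.** *Let the domain be either bounded and Lipschitz with (2.1), or a graph domain with $n\ge3$ and any closed $D$. For each $\ell\in X_D^*$ there is a unique $U\in X_D$ with $\mathcal B(U,\cdot)=\ell$, and $\|U\|\le C\|\ell\|$. In the first case $C$ depends on $r_0$ and the Lipschitz character of $\Omega$. In the second it depends only on $n$ and $M$.*

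*Proof.* It suffices to have Korn's inequality on $V_D$ and a bounded right inverse of $\operatorname{div}:V_D\to L^2$. In the bounded case these follow from the ball in $D$ and from Bogovskii's theorem with the ball in $N$, as in [14].

In a graph domain, apply the scale-invariant Korn and Bogovskii estimates in cylinders of radius $r\to\infty$. The mean of $\nabla u$ over the cylinder tends to zero, and compactly supported functions of mean zero are dense in $L^2(K)$. The right inverse obtained takes values in $V_{\partial K}$. ∎

The weak solution of (1.1) corresponds to $\ell(\phi,q)=\int_\Omega(f\cdot\phi+gq)+\int_Nf_N\cdot\phi$.

To construct the Green function, fix $x\in\Omega$ and $b\in\mathbb R^n$. Let $U^\varepsilon_{x,b}$ be the solution whose force is $b$ times a mollifier at $x$. It is a mollified Stokeslet, cut off inside $\Omega$, plus a corrector that converges in $X_D$ as $\varepsilon\to0$. We denote the limit by $U_{x,b}=(G(x,\cdot)^Tb,\ \Pi(x,\cdot)\cdot b)$. The convergence holds in $H^1\times L^2$ away from $x$, and in $W^{1,t}\times L^t$ for $t<n/(n-1)$.

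If $\mathcal B(U,\cdot)=\ell$, then by symmetry $\ell(U^\varepsilon_{x,b})$ is the mollification of $b\cdot u$ at $x$. Passing to the limit gives (1.6). It also gives
$$b\cdot u(x)=\ell(U_{x,b})\qquad\text{whenever $\ell$ vanishes near }x.\tag{3.2}$$
Taking $U=U^{\varepsilon'}_{y,b'}$ in (3.2) and letting $\varepsilon'\to0$ gives (1.5). These facts hold in every Lipschitz domain with (2.1).

We turn to the pure traction problem. For $n\ge3$, let $\mathcal N:X^*\to X$ be its solution operator on a graph domain. After flattening, the form $\mathcal B$ differs from that of $H$ by a form with coefficients $O(M)$.

**Proposition 3.3.** *Let $K$ be a graph domain, and suppose that $n\le3$ or that $M$ is small in terms of $n$. There are $s>n$ and $C$, depending only on $n$ and an upper bound for $M$, such that every traction-free solution in $B_{2r}(x)$ satisfies*
$$r^{1-n/s}\big\||\nabla u|+|p|\big\|_{L^s(K\cap B_r(x))}\le C\,J(x,2r)^{1/2}.$$

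*Proof.* Let $n=3$. We use the $L^2$ theory of the traction problem [5, 13]. If $Z$ is a star-shaped Lipschitz domain of unit size and a weak solution has traction $h\in L^2(\partial Z)$, then the nontangential maximal function of $|\nabla u|+|p|$ has $L^2(\partial Z)$ norm at most $C(\|h\|_{L^2(\partial Z)}+\|\nabla u\|_{L^2(Z)})$. Here $C$ depends only on the Lipschitz character.

That norm controls the $L^3(Z)$ norm of $|\nabla u|+|p|$. Apply this to cylinders above the graph and average over their radii. With interior estimates, we obtain a reverse Hölder inequality from $L^2$ to $L^3$ at all scales. Gehring's lemma [6] gives $s>3$. The case $n=2$ follows by adding a variable.

Now let $M$ be small. Consider first in $H$ the data $\int F:\nabla\phi+gq$ with $F,g\in L^2\cap L^t$. Extend them by zero and solve in $\mathbb R^n$, obtaining $U_1$. The functional $\mu(\phi)=\int_{x_n<0}\sigma(U_1):\nabla\phi$ is supported on $\partial H$, and the solution in $H$ is $U_1$ plus the solution $2S*\mu$. Two applications of the Calderón–Zygmund theorem bound its gradient and pressure in $L^t$.

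A Neumann series extends this bound to $K$ for $2\le t\le2n$. Now subtract a mean from $u$, cut off, and use (2.3). A compactly supported force in $L^t$, $t<n$, is the divergence of a field in $L^2\cap L^{nt/(n-t)}$. Finitely many such steps give the estimate with $s=2n$. ∎

For the rest of this section, $n\ge3$ and $K$ is as in Proposition 3.3.

**Lemma 3.4.** *There is $\gamma\in(0,1/2]$ with the following property. Let $\ell\in X^*$ be supported in $\{r/4\le|x|\le4r\}$, and put $a=r^{1-n/2}\|\ell\|$ and $U=(v,q)=\mathcal N\ell$. Then $|v(0)|\le Ca$ and*
$$[U-v(0)]_\rho\le C(\rho/r)^\gamma a\quad(\rho\le r),\qquad [U]_\rho\le C(r/\rho)^\gamma a\quad(\rho\ge r).$$

*Proof.* The second estimate is Sobolev's inequality. The other two follow from it, Proposition 3.3 and Morrey's inequality. ∎

**Lemma 3.5.** *There is a matrix function $\Psi$ on $K$ such that*
$$\langle\mu,\Psi b\rangle=b\cdot v(0)$$
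*whenever $\mu\in X^*$ is a boundary force with compact support not containing $0$, and $v$ is the velocity of $\mathcal N\mu$. Moreover:*

*(i) For some $s>n$, the functions $r^{n-2}\Psi(r\,\cdot)$ are bounded in $W^{1,s}$ of each fixed annulus, uniformly in $r$.*

*(ii) If $K$ is a cone, then $\Psi=SA_K^{-1}$.*

*(iii) After flattening, the functions in (i) converge to $2S$ in these norms as $M\to0$, uniformly in $r$ and $\varphi$.*

*Proof.* Apply $\mathcal N$ to the functional that averages $b\cdot\phi$ over $K\cap B_\varepsilon$. Pairing the result with $\ell$ gives the average of $b\cdot v$, where $(v,q)=\mathcal N\ell$. By Lemma 3.4 and duality, these solutions converge in $H^1\times L^2$ on annuli as $\varepsilon\to0$, with scale-invariant bounds. Call the limiting velocity $\Psi b$. The limit is traction-free away from $0$, so Proposition 3.3 gives (i).

For (ii), apply (2.3) to $\mathcal N\ell$ and the Stokeslet $Sb$, with a radial $\chi$ that vanishes near $0$ and equals one outside $B_\varepsilon$. As $\varepsilon\to0$, the right side tends to $A_Kb\cdot v(0)$ by Lemma 3.4 and the flux formula. The left side is the pairing of $\ell$ with the Stokeslet.

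For (iii), let $v^0$ be the velocity for the same $\ell$ in $H$. The two solutions differ by $O(M\|\ell\|)$ in $X$. With $r=1$, Lemma 3.4 gives
$$|v(0)-v^0(0)|\le C(\rho^\gamma+M\rho^{1-n/2})\|\ell\|,\qquad 0<\rho<1 .$$
By duality, $\Psi\to2S$ in $H^1$ on annuli. Interpolate with (i) and decrease $s$. ∎

## 4 Local regularity

Let $r_j=2^{-j}$. Fix a smooth partition of unity $\psi_j(x)=\psi(x/r_j)$, $j\in\mathbb Z$, on $\mathbb R^n\setminus\{0\}$, with $\psi_j$ supported in $\{r_j/2\le|x|\le2r_j\}$.

**Proposition 4.1.** *Let $3\le n\le34$. There are $\delta$ and $C$, depending only on $n$, with the following property. If $K$ has constant $M\le\delta$, $D\subset\partial K$ is closed, and $U$ is a solution in $B_r$, then*
$$\sup_{\rho\le r}[U]_\rho^2+\sum_{k\ge0}J(2^{-k}r)\le C[U]_r^2 .$$

*Proof.* We flatten the domain and rescale so that $r=2$. Put $\mathcal A=[U]_2$. Choose $\eta\in C_c^\infty(B_2)$ equal to one on $B_{3/2}$, and let $\mathcal L=\mathcal B(\eta U,\cdot)\in X^*$. Assume first that $0\notin D$, so that $\mathcal L$ vanishes near $0$.

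*Step 1: decomposition.* Put $\mu_j=\psi_j\mathcal L$ for $j\ge1$, and $\mu_0=\mathcal L-\sum_{j\ge1}\mu_j$. Only finitely many terms are nonzero. For $j\ge1$, the functional $\mu_j$ annihilates $X_D$, so it is a force on the boundary. Define
$$U_j=(u_j,p_j)=\mathcal N\mu_j,\qquad a_j=r_j^{1-n/2}\|\mu_j\|,\qquad b_k=\sum_{j=1}^ku_j(0).$$
Then $\eta U=\sum_{j\ge0}U_j$ and $a_0+a_1\le C\mathcal A$.

Multiplication by a compactly supported $W^{1,s}$ matrix, $s>n$, preserves $V_D$. Hence $\langle\mu_i,\Psi u\rangle=0$ for $i\ge1$. Let $\theta_{ij}$ be $1$, $\frac12$ or $0$ according as $j<i$, $j=i$ or $j>i$, and set
$$q_{ij}=\big\langle\mu_i,\Psi\big(u_j-\theta_{ij}u_j(0)\big)\big\rangle,\qquad i\ge1,\ j\ge0 .$$
Since $\langle\mu_i,\Psi u_j(0)\rangle=u_i(0)\cdot u_j(0)$, we obtain for every $k\ge 1$
$$0=\sum_{i=1}^k\langle\mu_i,\Psi u\rangle=\sum_{i=1}^k\sum_{j\ge0}q_{ij}+\tfrac12|b_k|^2+b_k\cdot u_0(0).\tag{4.2}$$
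Lemmas 3.4 and 3.5(i) give
$$|q_{ij}|\le C2^{-\gamma|i-j|}a_ia_j.\tag{4.3}$$

*Step 2: comparison with the half-space.* For $i,j\ge1$, define $q^0_{ij}$ from the same forces, using the solution operator of $H$ and $2S$ in place of $\Psi$. These numbers also satisfy (4.3). For fixed $|i-j|$, Lemma 3.5(iii) and its proof give $|q_{ij}-q_{ij}^0|\le o(1)a_ia_j$ as $M\to0$. Together with (4.3), this yields
$$\sum_{i,j\ge1}|q_{ij}-q^0_{ij}|\le o(1)\sum_ja_j^2,$$
where $o(1)$ depends only on $n$ and $M$.

Let $\mu=\sum_{j\ge1}\mu_j$ and $v=2S*\mu$. We have $\psi_j\mu=\mu_j$ for $j\ge2$. Proposition A.1 therefore gives
$$\sum_{i,j\ge1}q^0_{ij}=\langle\mu,2Sv\rangle-\tfrac12|v(0)|^2\ge c\sum_{j\ge2}a_j^2 .$$

Take $k$ large in (4.2). The last two terms there are together at least $-\frac12|u_0(0)|^2\ge-C\mathcal A^2$. Also $\sum_i|q_{i0}|\le C\mathcal A(\sum a_j^2)^{1/2}$. For small $\delta$ we conclude that $\sum a_j^2\le C\mathcal A^2$.

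Now (4.2) and (4.3) give $|b_k|\le C\mathcal A$ for every $k$. By Lemma 3.4,
$$[U-b_k-u_0(0)]_{r_k}\le C\sum_j2^{-\gamma|j-k|}a_j .$$
The right side has $\ell^2$ norm at most $C\mathcal A$. This proves the proposition when $0\notin D$.

*Step 3: general $D$.* Choose $\eta_1\in C_c^\infty(B_{3/2})$ equal to one on $B_{5/4}$, and put $\ell=(1-\eta_1)\mathcal L$. Then $\eta U$ is the solution in $X_D$ with data $\ell$. Let $U^\varepsilon$ be the solution with the same data and Dirichlet set $D\setminus B_\varepsilon$.

By Proposition 3.1, $\|U^\varepsilon\|\le C\mathcal A$, and Steps 1 and 2 apply to $U^\varepsilon$ in $B_{5/4}$. Hardy's inequality shows that $\bigcap_\varepsilon X_{D\setminus B_\varepsilon}=X_D$. Thus $U^\varepsilon\rightharpoonup\eta U$ by uniqueness, and the estimate passes to the limit. ∎

**Corollary 4.4.** *Let $\Omega$ be as in Theorem 1.2, and let $U$ be a solution in $B_r(x)$, where $x\in\Omega$ and $r\le d$. Then $|u(x)|\le C[U]_{x,r}$. If $n\ge3$ and (2.2) holds, then for some $\gamma>0$,*
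$$|u(y)-u(x)|\le C(|x-y|/r)^\gamma[U]_{x,r},\qquad y\in\Omega\cap B_{r/2}(x).$$

*Proof.* We may assume $r\le R_0$. A planar solution becomes a three-dimensional one, with Dirichlet set $\mathbb R\times D$, when we add a variable and a zero velocity component. So we may assume $n\ge3$.

Let $\hat x$ be a nearest boundary point and $\rho=|x-\hat x|$. If $\rho\ge r/8$, the first bound is an interior estimate. Otherwise the interior estimate and Proposition 4.1 give
$$|u(x)|\le C[U]_{\hat x,2\rho}\le C[U]_{x,r}.$$

Now assume (2.2), and consider a ball $B_\rho(z)$, $z\in\partial\Omega$, in which $U$ is a solution. If $B_{\rho/2}(z)$ meets $D$, Poincaré's inequality gives $[U]^2_{z,\rho}\le CJ(z,\rho)$. If it does not, we may subtract the mean of $u$ in $B_{\rho/2}(z)$. In either case Proposition 4.1 gives
$$\sum_{k\ge0}J(z,2^{-k}\rho)\le CJ(z,\rho).$$
So the left side decreases by a fixed factor when $\rho$ is halved, and $J(z,\rho)$ decays like a power of $\rho$. Interior estimates and Morrey's lemma give Hölder continuity. ∎

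## 5 Proof of Theorem 1.2

We proved (1.5) and (1.6) in section 3. Let $\ell$ vanish in $B_r(x)$, and let $U$ be the corresponding solution. By (3.2), Corollary 4.4, (2.4) and Proposition 3.1,
$$|\ell(U_{x,b})|\le C|b|\,\Phi(r)^{1/2}\|\ell\|.\tag{5.1}$$
Choosing $\ell(\phi,q)=\int F:\nabla\phi+gq$ with $F,g\in L^2(\Omega\setminus B_r(x))$ gives (1.4).

Next put $r=|x-y|/2$, and take $\ell(\phi,q)=\int f\cdot\phi$ with $f$ supported in $B_r(y)$. By (2.4), $\|\ell\|\le Cr^{n/2}\Phi(r)^{1/2}\|f\|_2$. Hence (5.1) gives
$$r^{-n}\int_{\Omega\cap B_r(y)}|G(x,\cdot)|^2\le C\Phi(r)^2 .$$
With (1.4), this shows that $[U_{x,b}]_{y,r}\le C|b|\Phi(r)$. Corollary 4.4 now yields (1.3) and (1.8).

For $n\ge3$, (1.4) shows that the set where $|\nabla G(x,\cdot)|+|\Pi(x,\cdot)|>t$ has measure at most $C(r^n+t^{-2}r^{2-n})$. The choice $r=t^{-1/(n-1)}$ gives (1.7).

For the $L^q$ statement we use a cutoff argument like that of [14]. Let $U$ be a solution in $B_{4r}(y)$, and let $\eta$ be a cutoff for $B_r(y)\subset B_{2r}(y)$. Take $c=0$ if $B_{2r}(y)$ meets $D$, and let $c$ be the mean of $u$ otherwise. Apply Proposition 3.1 to $\eta(U-c)$, using (2.3), (2.2) and the Sobolev–Poincaré inequality. This bounds the $L^2$ mean of $|\nabla u|+|p|$ on $B_r(y)$ by its $L^{2n/(n+2)}$ mean on $B_{4r}(y)$. Gehring's lemma gives $q>2$. ∎

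## 6 Proof of Theorem 1.9

It is enough to construct unbounded solutions.

**Lemma 6.1.** *Assume (2.1). Suppose that $\ell\in X_D^*$ vanishes near $z\in\partial\Omega$ and that the solution with data $\ell$ is unbounded in every neighborhood of $z$. Then $\sup_x\|G(x,\cdot)\|_{L^1}=\infty$.*

*Proof.* Let $O_t$ be $\Omega$ with the closed coordinate cylinder of radius $t$ about $z$ removed. Fix a small $t_0$, and let $t_0\le t<t'\le2t_0$. Let $x$ be very close to $z$, and write $U_{x,b}=(w,\pi)$.

Each $\partial O_t$ contains a fixed ball of $N$, so Bogovskii's theorem gives $\|\pi\|_{L^2(O_t)}\le C\|\nabla w\|_{L^2(O_t)}$. Test the equation with $\chi^2w$, where $\chi$ is supported in $\overline{O_t}$ and equals one on $O_{t'}$. Korn's inequality for $\chi w$ and the bound $\|w\|_2\le\varepsilon\|\nabla w\|_2+C\varepsilon^{-n/2}\|w\|_1$ give
$$\|\nabla w\|_{L^2(O_{t'})}\le\tfrac12\|\nabla w\|_{L^2(O_t)}+C(t'-t)^{-1-n/2}\|w\|_{L^1(\Omega)} .$$
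Iteration bounds $(w,\pi)$ in $H^1\times L^2$ on $O_{2t_0}$ by $C\|w\|_{L^1}$. By (3.2), $|u(x)|\le C\|G(x,\cdot)\|_{L^1}$. ∎

### 6.1 Repeating a patch

Let $n\ge3$, let $K$ be as in Proposition 3.3, and let $E\subset\partial K\setminus\{0\}$ be a finite union of bi-Lipschitz images of closed $m$-cubes. Fix a cutoff $\chi$, supported in an open annulus $O$ and equal to one near $E$.

For $h\in H^1(K\cap O)$, Proposition 3.1 provides a unique $U\in(\chi h,0)+X_E$ such that $\mathcal B(U,\cdot)$ annihilates $X_E$. Write $\mathcal Th=\mathcal B(U,\cdot)$ for this force, which is supported on $E$. Define a matrix $P$ by letting $Pc$ be the velocity of $\mathcal N\mathcal Tc$ at $0$.

We call a vector *horizontal* if its last coordinate is zero, and put $\iota(x',x_n)=(-x',x_n)$.

**Proposition 6.2.** *Suppose that:*

*(i) $K$ and $E$ are invariant under $\iota$;*

*(ii) for each rotation $R$ fixing $e_n$, there are arbitrarily small $\lambda>0$ with $\lambda RK=K$;*

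*(iii) $c_0\cdot Pc_0<0$ for some horizontal $c_0$.*

*Then for some such $\Theta=\lambda R$, there is a solution in $B_1$ with Dirichlet set $D=\{0\}\cup\bigcup_{j\in\mathbb Z}\Theta^jE$ that is unbounded near $0$.*

*Proof.* By (i), $P$ preserves horizontal vectors. By (iii), $|(I-P)c_0|>|c_0|$. So we can choose $R$ and $\zeta_0>1$ with $(I-P)c_0=\zeta_0Rc_0$.

We complexify, and let $\zeta$ range over a small closed disc about $\zeta_0$ contained in $\{|\zeta|>1\}$. For $\mu$ in the annihilator of $X_E$ and $(v,q)=\mathcal N\mu$, put
$$u(x)=\sum_{j\in\mathbb Z}\zeta^jR^jv(\Theta^{-j}x),\qquad p(x)=\sum_{j\in\mathbb Z}\zeta^j\lambda^{-j}q(\Theta^{-j}x).$$
For small $\lambda$, these series converge in $H^1\times L^2$ on bounded subsets of $K$. For $j<0$ this follows from Lemma 3.4. For $j>0$, the $j$th term has norm $O(|\zeta|^j\lambda^{j(n-2)/2})$ in $X$. The sum satisfies the equation against all test pairs vanishing near $D$, and
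$$u(\Theta x)=\zeta Ru(x).\tag{6.3}$$

It remains to make $u$ vanish on $E$. On $O$, Lemma 3.4 gives
$$u=v+(\zeta R-I)^{-1}v(0)+\mathcal R\mu,\qquad\|\mathcal R\mu\|_{H^1(K\cap O)}\le C\lambda^\gamma\|\mu\|,$$
where $\mathcal R$ is linear and holomorphic in $\zeta$. For $c\in\mathbb C^n$, take $\mu=(I+\mathcal T\mathcal R)^{-1}\mathcal Tc$. Then $v=c-\mathcal R\mu$ on $E$, and $v(0)=(P+O(\lambda^\gamma))c$. Thus $u$ vanishes on $E$ if
$$\big(\zeta R-(I-P)+O(\lambda^\gamma)\big)c=0 .$$
The error is a holomorphic matrix function of $\zeta$, and the unperturbed determinant vanishes at $\zeta_0$. By Hurwitz's theorem there is a solution with $\zeta$ in the disc and $c\ne0$, once $\lambda$ is small.

By (6.3), $u$ then vanishes on every $\Theta^jE$. Hardy's inequality at the origin shows that its cutoffs belong to $V_D$. If $u$ were zero, $p$ would be constant, and hence zero by the traction condition. This is impossible because $\mu\ne0$. Since $|\zeta|>1$, (6.3) shows that the real or imaginary part of $u$ is unbounded near $0$. ∎

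The set $D$ satisfies (2.2) by self-similarity. Choose a bounded domain $\Omega$ agreeing with $K$ near $0$, keep only the patches close to $0$, and multiply the solution by a cutoff. Lemma 6.1 then applies. So for (a) and (b) it suffices to verify (i)–(iii).

### 6.2 Small patches

Let $Q\subset\partial H$ be a closed box centered at $0$. Define a symmetric matrix $W$ by
$$c\cdot Wc=\min\{\langle\Lambda h,h\rangle:h=c\text{ on }Q\}.$$
By (2.5), $Wc$ is the total force exerted on $Q$ by the solution in $H$ that equals $c$ on $Q$.

Suppose that $K$ is an $\iota$-invariant cone whose boundary is flat near $y\ne0$, with $\iota y\ne y$. Identify the tangent half-space at $y$ with $H$, and take $E=(y+\rho Q)\cup\iota(y+\rho Q)$. We claim that for horizontal $c$,
$$c\cdot Pc=\rho^{n-2}\big(2\,S(y)A_K^{-1}c\cdot Wc+o(1)\big),\qquad\rho\to0.\tag{6.4}$$

Let $\mu^+$ be the part of $\mathcal Tc$ near $y$. A cutoff at scale $\rho$ shows that $\|\mathcal Tc\|\le C\rho^{n/2-1}$. After dilation by $1/\rho$ about $y$, the solutions $\mathcal N\mathcal Tc$ are therefore bounded in energy. By uniqueness they converge weakly to the half-space solution for $Q$. Hence $\rho^{2-n}\langle\mu^+,b\rangle\to b\cdot Wc$ for every $b$.

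Since $\Psi=SA_K^{-1}$ is smooth near $y$, we also have $\langle\mu^+,(\Psi-\Psi(y))c\rangle=O(\rho^{n-1})$. The two patches contribute equally to $c\cdot Pc=\langle\mathcal Tc,\Psi c\rangle$. This proves (6.4).

We now estimate $W$ for $Q=[-\eta,\eta]\times[-1,1]^{m-1}$. By symmetry, $W=\operatorname{diag}(w_1,w_2,\dots,w_2,w_n)$. Let $h$ minimize $\int|\xi||\hat h|^2$ among scalar functions equal to one on $Q$, and call the minimum $\kappa(\eta)$. With $\xi=(\xi_1,\xi'')$, put
$$\vartheta(\eta)=\kappa^{-1}\int|\xi''|^2|\xi|^{-1}|\hat h|^2 .$$
Then
$$w_n=2\kappa,\qquad\kappa\le w_2\le(1+\vartheta)\kappa,\qquad\frac{2\kappa}{1+\vartheta}\le w_1\le2\kappa.\tag{6.5}$$

All but the lower bound for $w_1$ follow from (2.5) and the trial fields $he_i$. For that bound, let $F=e_1$ on $Q$. The equation for $h$ gives $\kappa=\int|\xi|\hat F_1\overline{\hat h}$. Cauchy–Schwarz then gives
$$\kappa^2\le\langle\Lambda F,F\rangle\int|\xi|\Big(1-\frac{\xi_1^2}{2|\xi|^2}\Big)|\hat h|^2=\langle\Lambda F,F\rangle\frac{1+\vartheta}2\,\kappa .$$

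The trial function $h(2x_1,x'')$ shows that
$$\kappa(\eta/2)\le\int\big(\xi_1^2+\tfrac14|\xi''|^2\big)^{1/2}|\hat h|^2\le\big(1-\tfrac38\vartheta(\eta)\big)\kappa(\eta).$$
On the other hand, the uniform probability measure on $Q$ has energy $O(\log(2/\eta))$ for the kernel $|x|^{1-m}$. So $\kappa(\eta)\ge c/\log(2/\eta)$, and $\kappa$ cannot decay like a power. Hence $\vartheta\to0$ along some sequence $\eta\to0$. Along this sequence,
$$W/\kappa\to I+e_1e_1^T\quad\text{on }\mathbb R^m.\tag{6.6}$$

### 6.3 Cases (a) and (b)

For (a), take $K=H$, which satisfies (ii). Let $c=e_1+\sqrt2e_2$ and $z=(I+e_1e_1^T)c$. Then $c\cdot z=4$ and $|c||z|=3\sqrt2$. Over horizontal unit vectors $y$, the minimum of $(y\cdot c)(y\cdot z)$ is $(c\cdot z-|c||z|)/2$. For the minimizing $y$,
$$\big(I+(m-1)yy^T\big)c\cdot z=2(m+1)-\tfrac{3\sqrt2}2(m-1).$$
This is negative exactly when $m^2-34m+1>0$, that is, when $n\ge35$. By (6.6) and (6.4), condition (iii) holds for a suitable $\eta$ and small $\rho$. We may take $\Omega$ smooth, so (a) follows.

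For (b), first let $n=3$, and consider the thin pyramid
$$K=\{x_3>\varphi(x')\},\qquad\varphi(x')=\max(|x_1|/\alpha,\ |x_1+x_2|).$$
The point $y=(0,1,1)$ lies on a face with normal $\nu=(1,1,-1)/\sqrt3$. Take $Q$ to be a square. By symmetry $\vartheta=1/2$ and $w_1=w_2$. So (6.5) gives
$$W=w_1I+(w_3-w_1)\nu\nu^T,\qquad w_3>w_1 .$$
Fix $c=(1,-t,0)$ with $t$ so large that $e_1\cdot Wc=w_1+(w_3-w_1)(1-t)/3<0$.

As $\alpha\to0$, $A_K/\alpha$ converges to a nonnegative matrix with kernel $\mathbb Re_1$. Hence $A_K^{-1}/\|A_K^{-1}\|\to e_1e_1^T$. Since $y\perp e_1$, the vector $S(y)e_1$ is a positive multiple of $e_1$. By (6.4), we can fix $\alpha$ and then $\rho$ so that $c\cdot Pc<0$.

To obtain (ii), we twist the pyramid. Identify $\mathbb R^2$ with $\mathbb C$ and let
$$\Xi_\varepsilon(x)=(e^{i\varepsilon\log|x'|}x',\,x_3),\qquad 0<\varepsilon\le1 .$$
The sets $\Xi_\varepsilon K=\{x_3>\varphi(e^{-i\varepsilon\log|x'|}x')\}$ are graph domains with a common constant. Each is invariant under dilation by $\lambda$ combined with rotation through $\varepsilon\log\lambda$. So the pair $(\Xi_\varepsilon K,\Xi_\varepsilon E)$ satisfies (i) and (ii).

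The maps $\Xi_\varepsilon$ are uniformly bi-Lipschitz, and $\nabla\Xi_\varepsilon\to I$ almost everywhere as $\varepsilon\to0$. The pulled-back solutions $\mathcal N\mathcal Tc$ are bounded in $X$, and by uniqueness they converge weakly to the solution in $K$. Lemma 3.4 holds uniformly, so their values at $0$ converge too. Thus (iii) holds for small $\varepsilon$, which proves (b) for $n=3$.

For $n>3$, take the product of this example with $\mathbb R^{n-3}$, with zero additional velocity components, and localize as before.

### 6.4 Case (c)

We modify a domain repeatedly inside a box where its boundary is a graph with a fixed constant $M$. The balls in (2.1) and the data $\ell$ stay fixed and lie outside the box.

*Stability.* Suppose that we alter the graph, and enlarge $D$, only inside $B_\rho(z)$. Identify the two domains by a bi-Lipschitz map equal to the identity outside $B_{C\rho}(z)$. Then the solution changes by $o(1)$ in $H^1\times L^2$ as $\rho\to0$, uniformly over such alterations.

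Indeed, points have zero capacity, so the old solution can be approximated by a pair $\tilde U\in X_D$ vanishing near $z$. For small $\rho$, $\tilde U$ is admissible for the new problem. Its residual there is small, because the new test space is contained in the old one. Proposition 3.1 gives the claim.

*A flux identity.* Let $U$ be traction-free in the part $\{r_1/2<|x|<2r_2\}$ of a sector $K$. Let $\bar u(r)$ be the mean of $u$ over $K\cap\{r/2<|x|<2r\}$. The flux $F=\int\sigma(U)\nabla\chi$ is the same for all radial cutoffs $\chi$ increasing from $0$ to $1$ in this region. Apply (2.3) to $U$ and the Stokeslet, with a cutoff that varies only at the scales $r_1$ and $r_2$. With Poincaré's inequality, this gives
$$A_K\big(\bar u(r_2)-\bar u(r_1)\big)=\frac{F}{4\pi}\log\frac{r_2}{r_1}+O(\|\nabla u\|_2+\|p\|_2),\tag{6.7}$$
where the norms are taken over the region.

*One step.* Fix two graph sectors $K_1,K_2$, with matrices $A_1,A_2$, and fix $\beta>0$. Let $z$ be a point of $N$ near which the boundary is horizontal. We claim that an alteration in an arbitrarily small disc about $z$ produces a new such point $z'$, at which the new velocity is arbitrarily close to
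$$(I+\beta A_1^{-1}A_2)^{-1}u(z).\tag{6.8}$$

Take $z=0$. First make the domain agree with $K_1$ in a very small disc. By stability and the uniform Hölder estimate from Proposition 3.3, the new velocity $c$ at $0$ is close to $u(0)$.

Next, for large $t$, replace the graph over $|x_1|\le e^{-t}/4$ by that of $K_2$. Make it zero over $e^{-t}/3\le|x_1|\le e^{-t}/2$, leave it unchanged over $|x_1|\ge e^{-t}$, and interpolate linearly. Let $z'$ be the midpoint of one of the two new horizontal segments. Add to $D$ the arc over $|x_1|\le e^{-t-t/\beta}$. The Lipschitz constant stays bounded in terms of $K_1$ and $K_2$ alone.

By stability, there are radii $\rho_t\to0$ with $\log(1/\rho_t)=o(t)$ such that the new solutions satisfy $\bar u(\rho_t)\to c$ and $J(2\rho_t)\to0$. Let $c_t$ be the velocity at $z'$. By Proposition 3.3, it differs by $o(1)$ from the means at scale $e^{-t}$. By Poincaré's inequality, the means at scale $e^{-t-t/\beta}$ tend to zero.

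The flux $F$ is the same in both sectors, so (6.7) gives
$$A_1(c-c_t)=(1+o(1))\frac{tF}{4\pi}+o(1),\qquad A_2c_t=(1+o(1))\frac{tF}{4\pi\beta}+o(1).$$
Eliminating $F$ proves the claim.

*Iteration.* Measure angles from $e_2$, and consider the sectors with angles in $(0,\alpha)$ and $(0,\pi/2)$. Up to positive factors,
$$A_1^{-1}e_2=\big(-\alpha^2/2+O(\alpha^4),\ O(\alpha^3)\big),\qquad A_2e_2=(1/2,\ \pi/4).$$
So the $(2,2)$ entry of $Y=A_1^{-1}A_2$ is negative for small $\alpha$. This persists when we enlarge both sectors slightly to make them graph domains. The $(1,1)$ entry is positive, since $\operatorname{tr}Y>0$.

One step followed by its mirror image in $x_1$ has matrix
$$I-2\beta\operatorname{diag}(Y_{11},Y_{22})+O(\beta^2).$$
For small $\beta$, this matrix has a real eigenvalue $\zeta>1$, with a real left eigenvector $b$. Choose the data so that the initial solution is $(\chi b,0)$, with $\chi=1$ near the box. Alternate the two steps with sufficiently small errors. After $k$ steps we have a solution $u_k$ and a point $z_k$, and $b\cdot u_{2k}(z_{2k})$ grows geometrically.

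At stage $k$, choose an interior point $x_k$ with $|x_k-z_k|<2^{-k}$ and $|u_k(x_k)-u_k(z_k)|<1$. Confine all later alterations to a disc about $z_k$ of radius less than $2^{-k}$. By stability and interior estimates, we can take this disc so small that they change the velocity at $x_k$ by less than one.

The graphs converge to a graph with constant $M$, and $z_k\to z$. Let $D$ be the closure of the union of the Dirichlet sets. The solution for this $D$ is unbounded along $x_k\to z$, and Lemma 6.1 applies. This completes the proof of Theorem 1.9. ∎

**Remark 6.9.** The three-dimensional example persists for the Lamé system with shear modulus $1$ and first Lamé constant $1/\varepsilon$, for small $\varepsilon$. The form for this system is $\mathcal B-\varepsilon\int pp'$, so Proposition 3.1 holds by perturbation.

Given a traction-free Lamé solution in $B_r$, subtract the Stokes solution with divergence $-\varepsilon p\mathbf 1_{B_r}$. Proposition 3.3 gives
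$$J(\rho)\le C\big((\rho/r)^{2\gamma}+\varepsilon^2r/\rho\big)J(r),\qquad\rho\le r .$$
By iteration, Lemma 3.4 holds uniformly in small $\varepsilon$, with a smaller exponent and with $v(0)$ defined as a limit of means. Hence $P$ is continuous at $\varepsilon=0$, and the proof of Proposition 6.2 applies unchanged. So the question in [8] has a negative answer for general Lipschitz domains.

Some questions remain. Our three-dimensional domain is twisted, and we do not know whether (1.3) can fail in a polyhedron or a convex domain in $\mathbb R^3$. For $n=2$ and arbitrary $D$, we prove (1.4) but not the $L^{2,\infty}$ estimate that [14] obtains under (2.2).

## Appendix A. A weighted inequality

**Proposition A.1.** *Let $3\le n\le34$. Let $\mu\in H^{-1/2}(\partial H)^n$ have compact support not containing $0$, and let $v=2S*\mu$. Then*
$$\langle\mu,2Sv\rangle\ge\tfrac12|v(0)|^2+c\sum_{j\in\mathbb Z}r_j^{2-n}\|\psi_j\mu\|_{X^*}^2 .$$

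*Proof.* **Step 1: the Mellin symbol.** We work on $\mathbb R^m$, $2\le m\le33$, with polar coordinates $r\omega$. There $2S=c_nr^{1-m}\mathsf S$, where $\mathsf S=I+(m-1)\omega\omega^T$ and $c_n>0$.

Put $\mathcal G(z)=\sqrt2\,\Gamma(\frac{z+1}2)/\Gamma(\frac z2)$, so that $\mathcal G(z)\mathcal G(z+1)=z$. For a spherical harmonic $Y$ of degree $k$, Bochner's formula for the Fourier transform of homogeneous functions gives
$$(-\Delta)^{1/2}(r^sY)=\gamma_k(s)r^{s-1}Y,\qquad\gamma_k(s)=\mathcal G(k-s)\,\mathcal G(k+m-1+s).$$

Define $\Lambda(s)$ by $\Lambda(r^sh(\omega))=r^{s-1}\Lambda(s)h$. The space $L^2(S^{m-1};\mathbb C^n)$ is the orthogonal sum of subspaces of four types, each invariant under $\Lambda(s)$ and $\mathsf S$.

1. The span of $Ye_n$, $k\ge0$. Here $\Lambda(s)=2\gamma_k$ and $\mathsf S=1$.
2. Divergence-free tangent fields whose components have degree $k\ge1$. Here $\Lambda(s)=\gamma_k$ and $\mathsf S=1$.
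3. The span of $\omega$. Here $\Lambda(s)=2\gamma_1$ and $\mathsf S=m$.
4. The plane with orthonormal basis $Y\omega$, $L^{-1/2}\nabla_\omega Y$, where $k\ge1$, $\|Y\|_2=1$ and $L=k(k+m-2)$. Here $\mathsf S=\operatorname{diag}(m,1)$.

To compute $\Lambda(s)$ on type 4, put $k'=2-m-k$ and $\varpi=-s(s+m-1)$. The fields $kY\omega+\nabla_\omega Y$ and $k'Y\omega+\nabla_\omega Y$ have components of degrees $k-1$ and $k+1$. Also
$$\gamma_k\gamma_{k-1}=L+\varpi+k',\qquad\gamma_k\gamma_{k+1}=L+\varpi+k .$$
On tangential fields, $\Lambda=(-\Delta)^{1/2}-\nabla(-\Delta)^{-1/2}\operatorname{div}$. In the coordinates $(a,b)$ of $aY\omega+b\nabla_\omega Y$, its two terms, multiplied by $\gamma_k$, are
$$\begin{pmatrix}L+\varpi&-L\\-1&L+\varpi+2-m\end{pmatrix},\qquad-\begin{pmatrix}s\\1\end{pmatrix}\begin{pmatrix}s+m-1&-L\end{pmatrix}.$$
In the orthonormal basis, therefore,
$$\Lambda(s)=\frac1{\gamma_k(s)}\begin{pmatrix}L+2\varpi&(s-1)\sqrt L\\-(s+m)\sqrt L&2L+\varpi+2-m\end{pmatrix},\qquad\det\Lambda(s)=2\gamma_{k-1}\gamma_{k+1}.\tag{A.2}$$
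On each subspace, $\Lambda(s)^{-1}$ is holomorphic in $|\operatorname{Re}s|<1$ except for at most a simple pole at $0$.

We shall prove that on every subspace, with $\rho=1+k+|t|$,
$$\operatorname{Re}\langle\mathsf S\Lambda(it)h,h\rangle\ge c\rho^{-1}|\Lambda(it)h|^2,\qquad t\in\mathbb R\setminus\{0\}.\tag{A.3}$$
By conjugation we may take $t>0$.

**Step 2: the argument of $\gamma_k$.** Let $\beta_j=\arg(j+it)$, and let $\alpha_j=\arg\mathcal G(j+it)$, using the branch that tends to zero as $j\to\infty$. Since $\alpha_j+\alpha_{j+1}=\beta_j$,
$$\alpha_j=\sum_{l\ge0}\int_{j+2l}^{j+2l+1}\frac{t\,dx}{x^2+t^2}.$$
So $\alpha_j$ decreases, and $\beta_j/2\le\alpha_j\le\beta_{j-1}/2$ for $j\ge1$.

Put $\theta=-\arg\gamma_k(it)=\alpha_k-\alpha_{k+m-1}$. For $k\ge1$ we obtain
$$\beta_k-\beta_{k+m-2}\le2\theta\le\beta_{k-1}-\beta_{k+m-1}.$$
With $\tau=t^2$ and $L'=L-m+1\ge0$, this says that
$$0\le\theta<\frac\pi4,\qquad\frac{(m-2)t}{L+\tau}\le\tan2\theta\le\frac{mt}{L'+\tau}.\tag{A.4}$$
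Stirling's formula gives $|\gamma_k(it)|\simeq\rho$ for $k\ge1$. This proves (A.3) on types 1–3 when $k\ge1$.

For $k=0$ we have $|\gamma_0(it)|\le Ct$ and
$$\cos\theta=\sin(\alpha_1+\alpha_{m-1})\ge\sin(\beta_1/2)\ge ct/(1+t).$$
This gives (A.3) in that case too.

**Step 3: type 4.** Put $T=(m-1)t\tan\theta$. By (A.2), the Hermitian part $\mathcal H(t)$ of $\mathsf S\Lambda(it)$ is $|\gamma_k|^{-1}\cos\theta$ times the Hermitian matrix with entries
$$h_{11}=m(L+2\tau+2T),\qquad h_{22}=2L'+m+\tau+T,$$
$$h_{12}=\sqrt L\,\Big(-m-\frac T2+\frac{i(m+1)t}2\Big).$$
Let
$$\varkappa=9-\frac{(m+1)^2}{4m}.$$
This is positive because $m\le33$. Expanding the determinant $\Delta=h_{11}h_{22}-|h_{12}|^2$ gives
$$\frac\Delta m=2(L'-\tau)^2+2(m-1)L'+\varkappa L\tau-(6m-8)\tau+T(4L'+4\tau+2m)+T^2\Big(2-\frac L{4m}\Big).\tag{A.5}$$

The upper bound in (A.4) gives $T\le m(m-1)\tau/(2(L'+\tau))$. Hence
$$T^2\Big(2-\frac L{4m}\Big)\ge-\frac{L'T^2}{4m}\ge-\frac{m-1}8\,\frac{L'\tau}{L'+\tau}\,T\ge-(L'+\tau)T,$$
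where the last step uses $m-1\le32$. So the last two terms of (A.5) add up to at least $2T(L+\tau)$.

Next, $x=(m-2)t/(L+\tau)$ satisfies $x^2\le(m-2)^2/(4(m-1))<8$. The lower bound in (A.4) gives $\tan\theta\ge x/(1+\sqrt{1+x^2})\ge x/4$. Therefore
$$2T(L+\tau)\ge\tfrac12(m-1)(m-2)\tau .$$
Since $L=L'+m-1$ and $\varkappa+(m-2)/2\ge7$, we arrive at
$$\frac\Delta m\ge2(L'-\tau)^2+\varkappa L'\tau+2(m-1)L'+(m+1)\tau\ge c(L'+\tau)\rho^2 .$$
As $0<h_{11}+h_{22}\le C\rho^2$, it follows that
$$\mathcal H(t)\ge c(L'+\tau)/\rho.\tag{A.6}$$
We also have $\|\Lambda(it)\|\le C\rho$. So (A.6) proves (A.3) unless $k=1$ and $t\le1$.

In that remaining case, $\mathcal H(t)$ is smooth and nonnegative on $[-1,1]$. The matrix $\mathcal H(0)$ has rank one, and its kernel is spanned by $h_0=(1,\sqrt{m-1})$, which is also annihilated by $\Lambda(0)$. Write $\mathcal H[h]$ for the quadratic form. Then $\mathcal H(t)[h_0]=O(t^2)$.

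Let $h_\perp$ be the component of $h$ orthogonal to $h_0$. By compactness and (A.6),
$$|h_\perp|^2\le C\mathcal H(t)[h_\perp]\le C\big(\mathcal H(t)[h]+t^2|h|^2\big)\le C\mathcal H(t)[h].$$
Since $|\Lambda(it)h|\le C(|h_\perp|+t|h|)$, (A.3) follows.

**Step 4: summation.** By density, we may assume that $\mu$ is a finite sum of fields of types 1–4 with coefficients in $C_c^\infty(0,\infty)$. Put $\hat\mu(s)=\int_0^\infty r^{-s}\mu(r\,\cdot)\,dr$. For $1-m<\operatorname{Re}s<0$, the convolution of $2S$ with $r^{s-1}h$ converges absolutely. Hence, on $\partial H$,
$$v(r\,\cdot)=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/2}r^s\Lambda(s)^{-1}\hat\mu(s)\,ds,$$
$$\langle\mu,2Sv\rangle=\frac{c_n}{2\pi i}\int_{\operatorname{Re}s=-1/2}\int_{S^{m-1}}\hat\mu(-s)\cdot\mathsf S\Lambda(s)^{-1}\hat\mu(s)\,d\omega\,ds .$$

Move the first contour to $\operatorname{Re}s=1/2$ and let $r\to0$. This shows that $\Lambda(s)^{-1}\hat\mu(s)$ has residue $-v(0)$ at $s=0$.

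Move the second contour to the imaginary axis. The half residue contributes $\frac12\langle\mu,2Sv(0)\rangle=\frac12|v(0)|^2$. On the axis, $\hat\mu(-it)=\overline{\hat\mu(it)}$. By (A.3), the real part of the principal value is at least
$$c\int_{\mathbb R}\sum\rho^{-1}|\hat\mu(it)|^2\,dt,$$
where the sum runs over the subspaces.

This integral is comparable to the squared $H^{-1/2}$ norm of $r\mu$ on the cylinder with coordinates $(\log r,\omega)$. On the cylinder, the $\psi_j$ are translates of a single cutoff. So
$$\sum_j\|\psi_jr\mu\|^2_{H^{-1/2}}\le C\|r\mu\|^2_{H^{-1/2}},$$
by duality and interpolation between $L^2$ and $H^1$. Finally, scaling and the trace theorem give $\|\psi_jr\mu\|^2_{H^{-1/2}}\simeq r_j^{2-n}\|\psi_j\mu\|^2_{X^*}$. ∎
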